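# A short proof of the divergence rates for the Robin Bilaplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buoso and Kennedy proved that, on a bounded $C^1$ domain, every eigenvalue of the Robin Bilaplacian has order $-\alpha^2$, $-\beta^4$ or $-|\gamma|^{4/3}$ when the corresponding parameter tends to $-\infty$. We give a short, self-contained proof that includes their explicit constants. The lower bound comes from one inequality on a line segment, and the upper bound from $k$ test functions with disjoint supports. The proof works on all Lipschitz domains and is uniform in the remaining parameters for each eigenvalue. It also yields better constants, one of which disproves a conjecture of Buoso and Kennedy.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. Thus, near each boundary point and in suitable Cartesian coordinates $x=(x',x_d)$, the domain coincides with $\{x_d>g(x')\}$ for some Lipschitz function $g:\mathbb R^{d-1}\to\mathbb R$.

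Fix $\sigma\in(-\frac1{d-1},1)$. For a symmetric matrix $A$ with Frobenius norm $|A|$, put $W(A)=(1-\sigma)|A|^2+\sigma(\operatorname{tr}A)^2$. We use only two properties of this quadratic form:

$$
W(A)\ge\kappa|A|^2,\qquad W(n\otimes n)=1\quad\text{for } |n|=1, \tag{1}
$$

where $\kappa=\min\{1-\sigma,\,1+(d-1)\sigma\}>0$. The first follows from $0\le(\operatorname{tr}A)^2\le d|A|^2$.

The Robin Bilaplacian with parameters $\alpha,\beta,\gamma\in\mathbb R$ is the operator in $L^2(\Omega)$ with quadratic form

$$
Q^\Omega_{\alpha,\beta,\gamma}(u)=\int_\Omega\big(W(D^2u)+\alpha|\nabla u|^2\big)\,dx+\int_{\partial\Omega}\big(\beta(\partial_\nu u)^2+\gamma u^2\big)\,dS,\qquad u\in H^2(\Omega).
$$

Its eigenvalues are

$$
\lambda_k=\lambda_k(\alpha,\beta,\gamma)=\min_{\substack{V\subset H^2(\Omega)\\ \dim V=k}}\ \max_{0\ne u\in V}\frac{Q^\Omega_{\alpha,\beta,\gamma}(u)}{\int_\Omega u^2}. \tag{2}
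$$

The value $\beta=+\infty$ means that the $\beta$-term is dropped and $\partial_\nu u=0$ is imposed on $\partial\Omega$. Likewise, $\gamma=+\infty$ imposes $u=0$ on $\partial\Omega$.

### Previous results

Buoso and Kennedy [4] introduced this operator. The result singled out in their introduction is [4, Theorem 5.2]: if $\Omega$ is of class $C^1$, then for every $k$

$$
\lambda_k\asymp-\alpha^2,\qquad \lambda_k\asymp-\beta^4,\qquad \lambda_k\asymp-|\gamma|^{4/3} \tag{3}
$$

as $\alpha$, $\beta$ or $\gamma$, respectively, tends to $-\infty$ while the other two parameters stay bounded. They state uniformity in the other two parameters for $k=1$.

They derive (3) from two more precise results:

- Theorem 5.8 of [4] gives the lower bounds. It holds on Lipschitz domains and allows the non-divergent boundary parameters to be $+\infty$.
- Theorem 5.11 of [4] gives the upper bounds on $C^1$ domains, for finite parameters, with the constants $\frac14$, $\frac{27}{16}$ and $3\cdot2^{-4/3}$.

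For the clamped plate, $\beta=\gamma=+\infty$, Antunes, Buoso and Freitas [2] had shown that $\lambda_k\sim-\alpha^2/4$ as $\alpha\to-\infty$. I know of no proof of (3) other than the one in [4].

### The theorem

The following statement contains Theorems 5.2, 5.8 and 5.11 of [4]. Write $s_-=\max\{-s,0\}$.

**Theorem 1.** *Let $\Omega$ be a bounded Lipschitz domain.*

*(i) There is $C=C(\Omega,\sigma)$ such that, for all $\alpha\in\mathbb R$ and $\beta,\gamma\in\mathbb R\cup\{+\infty\}$,*

$$
\lambda_1\ge-C\big(1+\alpha_-^2+\beta_-^4+\gamma_-^{4/3}\big).
$$

*(ii) For every $k\ge1$,*

$$
\begin{aligned}
\lambda_k&\le-\big(\tfrac14-o(1)\big)\,\alpha^2 &&\text{as }\alpha\to-\infty,\\
\lambda_k&\le-\big(\tfrac{27}{16}-o(1)\big)\,\beta^4 &&\text{as }\beta\to-\infty,\\
\lambda_k&\le-\big(3\cdot2^{-4/3}-o(1)\big)\,|\gamma|^{4/3} &&\text{as }\gamma\to-\infty,
\end{aligned}
$$

*in each case uniformly for the other two parameters in a bounded subset of $\mathbb R^2$.*

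*In particular, since $\lambda_1\le\lambda_k$, the rates (3) hold for every $k$, with the same uniformity.*

### What is new

The main contribution is the simpler proof.

In [4], the upper bound starts from the exponentials $e^{t\xi\cdot x}$ and a lemma on where their mass concentrates. Higher eigenvalues are then reached by induction on $k$. One projects away the first $k-1$ eigenfunctions, finds a suitable direction $\xi$ by a pigeonhole and subsequence argument, and controls the errors with the lower bound. This relies on Lemmas 2.3–2.6 of Daners and Kennedy [5].

Here, $k$ test functions with disjoint supports replace all of that. They are exactly orthogonal, so the argument is the same for every $k$. It involves no eigenfunctions, induction or concentration lemma, and it does not use the lower bound.

The lower bound in [4] combines a quoted interpolation inequality, two trace lemmas based on [3], and a case analysis of the growth of the Hessian of the first eigenfunction. Here it follows by integrating one elementary inequality. In both halves, the three parameters are treated together.

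The argument also proves more:

1. The upper bounds, and hence (3), hold on Lipschitz domains.
2. They are uniform in the other two parameters for each $k$, as asked in [4, Open Problem 5.3].
3. The three constants can be raised to $1$, $4$ and $2^{2/3}$. This is shown in Section 4, which is not needed for Theorem 1.

### Tools and credit

Besides (2), we use only textbook facts:

- density of smooth functions in $H^2$, and continuity of the trace [1];
- the change of variables formula for injective Lipschitz maps [7];
- the theorems of Rademacher and Lebesgue: almost every point is both a point of differentiability of a Lipschitz function $g$ and a Lebesgue point of $\nabla g$ [7].

The last item is not needed for $C^1$ domains.

The individual techniques are classical. Lemma 2 is a standard kind of trace and interpolation estimate, and integration along segments is a standard way to prove such estimates; compare [1, Chapter 5]. Blowing up at a boundary point was used for the first eigenvalue of the Robin Laplacian by Lou and Zhu [10] and by Levitin and Parnovski [9]. The exponential profile at the end of Section 3 is the one used in [4].

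## 2. The lower bound

**Lemma 2.** *There are $C_1,t_0>0$, depending only on $\Omega$, such that for all $t\ge t_0$ and $u\in H^2(\Omega)$,*

$$
t^2\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\big(t|\nabla u|^2+t^3u^2\big)\le C_1\int_\Omega E,\qquad\text{where } E=|D^2u|^2+t^4u^2.
$$

*Proof.* By density we may assume that $u\in C^\infty(\mathbb R^d)$.

A function $f\in C^2[0,1]$ differs from its tangent line $P(r)=f(0)+rf'(0)$ by at most $\int_0^1|f''|$. Hence $\|P\|\le\|f\|+\|f''\|$ in $L^2(0,1)$. Since all norms on the space of affine functions are equivalent,

$$
f(0)^2+f'(0)^2\le C_0\int_0^1\big(f^2+(f'')^2\big)
$$

with an absolute constant $C_0$. Taking $f(r)=u(x+r\omega/t)$, with $\omega$ a unit vector, gives

$$
t^3u(x)^2+t\,\big(\partial_\omega u(x)\big)^2\le C_0\int_0^{1/t}E(x+r\omega)\,dr. \tag{4}
$$

Every point of $\overline\Omega$ has a neighbourhood $U$ and a basis of unit vectors $\omega$ such that, for all large $t$,

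$$
x+r\omega\in\Omega\qquad\text{whenever } x\in U\cap\overline\Omega,\ \ 0<r\le1/t.
$$

At an interior point, take a ball $U$ with $\overline U\subset\Omega$ and any basis. At a boundary point, let $L$ be the Lipschitz constant of the local graph function $g$. Take $U$ small, and take the basis vectors so close to $(0,\dots,0,1)$ that $\omega_d-L|\omega'|\ge\frac12$. This works because the height $x_d-g(x')$ then increases at rate at least $\frac12$ in the direction $\omega$.

Now integrate (4) in two ways.

- Over $x\in U\cap\Omega$, the right side integrates to at most $C_0t^{-1}\int_\Omega E$, by Fubini's theorem.
- Over $x\in U\cap\partial\Omega$, it integrates to at most $2C_0\sqrt{1+L^2}\int_\Omega E$. Indeed, $dS\le\sqrt{1+L^2}\,dx'$, and the Lipschitz map $(x',r)\mapsto(x',g(x'))+r\omega$ has Jacobian $\omega_d-\omega'\cdot\nabla g\ge\frac12$. This map is injective because the height is strictly increasing along $\omega$.

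Multiply the first estimate by $t$ and add the second. Then sum over the basis, using $|\nabla u|^2\le C\sum_\omega(\partial_\omega u)^2$, and over finitely many sets $U$ that cover $\overline\Omega$. ∎

*Proof of Theorem 1(i).* Put $\theta=\kappa/C_1$ and

$$
t=\max\big\{t_0,\ (\alpha_-/\theta)^{1/2},\ \beta_-/\theta,\ (\gamma_-/\theta)^{1/3}\big\}.
$$

Then $\alpha\ge-\theta t^2$, $\beta\ge-\theta t$ and $\gamma\ge-\theta t^3$. By (1) and Lemma 2, every $u$ in the form domain satisfies

$$
Q^\Omega_{\alpha,\beta,\gamma}(u)\ge\kappa\int_\Omega|D^2u|^2-\theta C_1\int_\Omega E=-\kappa t^4\int_\Omega u^2.
$$

So $\lambda_1\ge-\kappa t^4$, which gives the claim. ∎

## 3. The upper bound

For $a,b,c\in\mathbb R$ and $0\ne f\in H^2(0,\infty)$, define the one-dimensional Rayleigh quotient

$$
R(f)=\frac{\int_0^\infty\big((f'')^2+a(f')^2\big)\,dr+b\,f'(0)^2+c\,f(0)^2}{\int_0^\infty f^2\,dr}.
$$

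**Proposition 3.** *Let $(t,\alpha,\beta,\gamma)$ run through a sequence with $t\to\infty$ and $(\alpha/t^2,\beta/t,\gamma/t^3)\to(a,b,c)$. Then, for every $k$ and every $f$ as above,*

$$
\limsup\ t^{-4}\lambda_k(\alpha,\beta,\gamma)\le R(f).
$$

*Proof.* By density we may assume that $f$ is the restriction of a function in $C_c^\infty(\mathbb R)$, which we also call $f$.

*Step 1: magnify at a boundary point.* In a boundary chart, choose a point that is both a point of differentiability of $g$ and a Lebesgue point of $\nabla g$. If $g$ is $C^1$, any point will do. Move the corresponding boundary point to the origin, and let $H=\{y_d>\nabla g(0)\cdot y'\}$ be the tangent half-space.

On any fixed ball and for large $t$, the dilated domain $t\Omega$ is the region above the graph of $g_t(y')=t\,g(y'/t)$. The gradients $\nabla g_t$ are uniformly bounded, and by our choice of point

$$
g_t(y')\to\nabla g(0)\cdot y'\ \text{ locally uniformly},\qquad \nabla g_t\to\nabla g(0)\ \text{ in }L^1_{\rm loc}. \tag{5}
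$$

Let $\psi\in C_c^\infty(\mathbb R^d)$ be not identically zero on $H$, and put $u(x)=\psi(tx)$. The substitution $y=tx$ gives

$$
\frac{Q^\Omega_{\alpha,\beta,\gamma}(u)}{t^4\int_\Omega u^2}
=\frac{Q^{t\Omega}_{\alpha/t^2,\,\beta/t,\,\gamma/t^3}(\psi)}{\int_{t\Omega}\psi^2}
\ \longrightarrow\ \frac{Q^H_{a,b,c}(\psi)}{\int_H\psi^2}. \tag{6}
$$

Here the volume integrals converge by the first part of (5). Each boundary integral has the form $\int F(y',g_t,\nabla g_t)\,dy'$, where $F$ is a fixed smooth function that vanishes for large $|y'|$. Since $F$ is Lipschitz on bounded sets, these integrals also converge, by (5).

*Step 2: choose $k$ disjoint test functions.* Take orthonormal coordinates $(z,r)\in\mathbb R^{d-1}\times\mathbb R$ in which $H=\{r>0\}$, and let $n$ be the unit vector in the $r$-direction. Since $d\ge2$, there are $\eta_1,\dots,\eta_k\in C_c^\infty(\mathbb R^{d-1})$ with disjoint supports and $\int\eta_j^2=1$. For $0<\varepsilon<1$, put

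$$
\psi_j(z,r)=\eta_j(\varepsilon z)\,f(r).
$$

Each $z$-derivative produces a factor $\varepsilon$, so

$$
\nabla\psi_j=\eta_j(\varepsilon z)f'(r)\,n+O(\varepsilon),\qquad
D^2\psi_j=\eta_j(\varepsilon z)f''(r)\,n\otimes n+O(\varepsilon).
$$

The errors are uniform and are supported in a set of volume $O(\varepsilon^{1-d})$. On $\partial H$ we have exactly $\psi_j=\eta_j(\varepsilon z)f(0)$ and $\partial_\nu\psi_j=-\eta_j(\varepsilon z)f'(0)$. Since $\int\eta_j(\varepsilon z)^2\,dz=\varepsilon^{1-d}$ and $W(n\otimes n)=1$, it follows that

$$
\frac{Q^H_{a,b,c}(\psi_j)}{\int_H\psi_j^2}=R(f)+O(\varepsilon). \tag{7}
$$

Fix $\varepsilon$. The functions $u_j(x)=\psi_j(tx)$ have disjoint supports, so they are orthogonal both in $L^2(\Omega)$ and for the form $Q^\Omega_{\alpha,\beta,\gamma}$. For large $t$, none of them vanishes identically on $\Omega$. Using their span in (2), and then (6) and (7), we get

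$$
\limsup\ t^{-4}\lambda_k\le\limsup\ \max_{j\le k}\frac{Q^\Omega_{\alpha,\beta,\gamma}(u_j)}{t^4\int_\Omega u_j^2}=R(f)+O(\varepsilon).
$$

Now let $\varepsilon\to0$. ∎

*Proof of Theorem 1(ii).* For $f(r)=e^{-sr}$ with $s>0$,

$$
R(f)=s^4+as^2+2bs^3+2cs.
$$

Take any sequence along which one parameter tends to $-\infty$ and the other two stay bounded. Apply Proposition 3 with the following choices.

| regime | $t$ | $(a,b,c)$ | $s$ | $R(f)$ |
|---|---|---|---|---|
| $\alpha\to-\infty$ | $(-\alpha)^{1/2}$ | $(-1,0,0)$ | $2^{-1/2}$ | $-1/4$ |
| $\beta\to-\infty$ | $-\beta$ | $(0,-1,0)$ | $3/2$ | $-27/16$ |
| $\gamma\to-\infty$ | $(-\gamma)^{1/3}$ | $(0,0,-1)$ | $2^{-1/3}$ | $-3\cdot2^{-4/3}$ |

This gives the three bounds. They are uniform because the two bounded parameters may vary arbitrarily along the sequence. ∎

The proof of Theorem 1 is complete.

## 4. A by-product: better constants

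Proposition 3 accepts any profile $f$, and damped oscillations do better than exponentials.

**Theorem 4.** *Theorem 1(ii) holds with the constants $\frac14$, $\frac{27}{16}$ and $3\cdot2^{-4/3}$ replaced by $1$, $4$ and $2^{2/3}$, respectively.*

*Proof.* For $p,q>0$ and $m\in\mathbb R$, let $f$ solve

$$
f''+pf'+qf=0,\qquad f(0)=1,\quad f'(0)=-m.
$$

Then $f$ and its derivatives decay exponentially. On $(0,\infty)$ we have

$$
2\int f''f'=-m^2,\qquad \int f''f=m-\int(f')^2,\qquad 2\int f'f=-1.
$$

Expanding $0=\int(f''+pf'+qf)^2$ therefore gives

$$
\int_0^\infty\Big((f'')^2+(p^2-2q)(f')^2+q^2f^2\Big)\,dr=B,\qquad B:=pm^2-2qm+pq.
$$

Hence $R(f)=-q^2$ whenever $a=p^2-2q$ and $bm^2+c=-B$. These two conditions hold in each row below.

| $(a,b,c)$ | $(p,q,m)$ | $B$ | $R(f)$ |
|---|---|---|---|
| $(-1,0,0)$ | $(1,1,1)$ | $0$ | $-1$ |
| $(0,-1,0)$ | $(2,2,2)$ | $4$ | $-4$ |
| $(0,0,-1)$ | $(2^{2/3},2^{1/3},2^{-1/3})$ | $1$ | $-2^{2/3}$ |

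Apply Proposition 3 as before. ∎

Buoso and Kennedy expected the clamped-plate law $\lambda_k\sim-\alpha^2/4$ to hold for Robin conditions as well [4, Introduction and Remark 5.12]. Theorem 4 shows that it fails for every bounded Lipschitz domain, every $k$ and all finite $\beta,\gamma$, since

$$
\limsup_{\alpha\to-\infty}\frac{\lambda_k}{\alpha^2}\le-1.
$$

The factor four corresponds to a classical fact in mechanics: a free end halves the buckling load of a long beam on an elastic foundation (see [8]).

I do not claim that the constants in Theorem 4 are the exact limits. On Lipschitz domains, the analogous limit need not exist even for the Robin Laplacian [6].
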